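# Chatterjee's second order Poincaré inequality from a single identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known proofs of Chatterjee's second order Poincaré inequality combine three tools: Stein's derivative bound, a Gaussian interpolation formula, and the Poincaré inequality applied to a Stein kernel. We show that one elementary rotation identity suffices. Used three times, it expresses the normal approximation error exactly in terms of the Hessian, and Cauchy–Schwarz finishes the proof. This gives the full theorem, with constant $\pi$ in place of $2\sqrt5$. In two complements we remove the gradient factor from the Gaussian inequality and derive Chatterjee's random matrix theorem.

## 1. The theorem and its known proofs

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$. For a random variable $W$ with variance $\sigma^2\in(0,\infty)$, put
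$$
\Delta(W)=\sup_{B\text{ Borel}}\bigl|\mathbb P(W\in B)-\mathbb P(\mathbb EW+\sigma Z\in B)\bigr|,\qquad Z\sim N(0,1).
$$

**Theorem 1.** Let $X$ be a random vector in $\mathbb R^d$, let $g\in C^2(\mathbb R^d)$, and suppose $W=g(X)$ has variance $\sigma^2\in(0,\infty)$. Set
$$
\kappa_0=\Bigl(\mathbb E\sum_i|\partial_ig(X)|^4\Bigr)^{1/2},\qquad
\kappa_1=\|\nabla g(X)\|_4,\qquad
\kappa_2=\|\nabla^2g(X)\|_4,
$$
and assume these are finite.

(i) Suppose $X_i=u_i(Y_i)$, where the $Y_i$ are independent standard Gaussians and the $u_i\in C^2(\mathbb R)$ satisfy $|u_i'|\le c_1$ and $|u_i''|\le c_2$. Then
$$
\Delta(W)\le \frac{\pi\,(c_1c_2\kappa_0+c_1^3\kappa_1\kappa_2)}{\sigma^2}.
$$

(ii) If $X$ is centered Gaussian with covariance matrix $\Sigma$, then
$$
\Delta(W)\le\frac{\pi\,|\Sigma|^{3/2}\kappa_1\kappa_2}{\sigma^2}.
$$

With $2\sqrt5$ in place of $\pi$, this is the main theorem of Chatterjee [3, Theorem 2.2].

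### Previous proofs

The shortest proof I know is that of Nourdin, Peccati and Reinert [7]; see also [6, Chapter 5]. It uses Malliavin calculus and gives the Gaussian inequality on Wiener space with constant $\sqrt{10}$, which the triangle inequality improves to $3$. Vidotto [10] refined the argument, replacing the operator norm by contractions.

These proofs, and the original one, have the same three parts.

1. Solve Stein's differential equation and bound the derivative of the solution uniformly, using a Gaussian tail estimate [9].
2. Construct a Stein kernel $T$, satisfying $\mathbb E[W\psi(W)]=\mathbb E[T\psi'(W)]$ for centered $W$, by Gaussian interpolation or Malliavin calculus.
3. Bound $\operatorname{Var}T$ by the Gaussian Poincaré inequality. This requires differentiating the integral that defines $T$ and estimating the resulting averages. The differentiation is justified by a truncation lemma in [3] and by Gaussian Sobolev theory in [7, 10].

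### What is new

Section 2 replaces these three tools by one lemma, proved from the fundamental theorem of calculus and integration by parts. Two observations make this possible.

- **Stein's derivative bound is unnecessary.** Only an $L^2$ bound on $\psi'(W)$, up to an additive constant, is needed. It can be read off from Stein's equation once $\psi$ is bounded. The lemma supplies both the equation and the bound on $\psi$.
- **The kernel need not be differentiated, nor its variance estimated.** We freeze the auxiliary Gaussian vector and apply the lemma once more, to a plain inner product of two gradients. The result is the exact formula (6).

The proof therefore uses no tail estimate, Poincaré inequality, truncation or Malliavin calculus, and it relies on no cited result.

Sections 3 and 4 are not needed for Theorem 1. Section 3 proves the stronger Gaussian bound $\Delta\le4\|\nabla^2f\|_2/\sigma$, which I have not found in the literature. Section 4 proves the random matrix theorem of [3] and repairs a small gap in its original proof.

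The lemma itself is classical, and the argument still passes through Stein's equation. The rotation is due to Maurey and Pisier [8]; see also [2]. The operator $R$ below is $-DL^{-1}$ in Malliavin notation, and parts (a) and (c) together form the usual Gaussian covariance identity [5, 6]. Solving Stein's equation by Gaussian averaging goes back to Barbour [1] and Götze [4]. Iterating the covariance identity is familiar from cumulant formulas [6, Chapter 8].

## 2. Proof of Theorem 1

Let $Y,Y'$ be independent standard Gaussian vectors in $\mathbb R^d$. Inside expectations and norms, a function $F$ on $\mathbb R^d$ stands for $F(Y)$. Let $\mathcal H$ be the set of $C^1$ functions with $\|F\|_2+\|\nabla F\|_2<\infty$.

We use the elementary integration by parts formula $\mathbb E[Z\varphi(Z)]=\mathbb E\varphi'(Z)$. It holds for $\varphi\in C^1(\mathbb R)$ whenever both integrands are integrable.

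### The identity

For $G\in L^2$, define almost everywhere the vector field
$$
RG(y)=\int_0^{\pi/2}\mathbb E\bigl[G(y\cos\theta+Y'\sin\theta)\,Y'\bigr]\,d\theta .
$$

**Lemma 2.** Let $F\in\mathcal H$ and $G\in L^2$.

(a) $\operatorname{Cov}(F,G)=\mathbb E\langle\nabla F,RG\rangle$.

(b) $\|RG\|_p\le\frac\pi2\|G\|_p$ for $p=2$ and $p=\infty$.

(c) If $G\in\mathcal H$, then $RG(y)=\int_0^1\mathbb E\,\nabla G(ty+\sqrt{1-t^2}\,Y')\,dt$ almost everywhere.

*Proof.* (a) Put $U_\theta=Y\cos\theta+Y'\sin\theta$ and $V_\theta=Y\sin\theta-Y'\cos\theta$. Then $(U_\theta,V_\theta)$ has the law of $(Y,Y')$, and
$$
F(Y)-F(Y')=\int_0^{\pi/2}\langle\nabla F(U_\theta),V_\theta\rangle\,d\theta .
$$
Multiply by $G(Y)=G(U_\theta\cos\theta+V_\theta\sin\theta)$ and take expectations. Fubini's theorem applies because the displayed integrand has $L^2$ norm $\|\nabla F\|_2$.

(b) For a scalar random variable $\xi$ and a unit vector $e$, we have $\mathbb E[\xi\langle e,Y'\rangle]\le\|\xi\|_2$. So the integrand defining $RG(y)$ has length at most $\bigl(\mathbb E\,G(y\cos\theta+Y'\sin\theta)^2\bigr)^{1/2}$. As a function of $y$, this has $L^p$ norm at most $\|G\|_p$.

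(c) Integration by parts in $Y'$ turns that integrand into $\sin\theta\;\mathbb E\,\nabla G(y\cos\theta+Y'\sin\theta)$. Substitute $t=\cos\theta$. ∎

### Three applications

Write $Y_t=tY+\sqrt{1-t^2}\,Y'$. The pairs $(Y,Y_t)$ and $(Y_t,Y)$ have the same law. Let $f\in C^2(\mathbb R^d)$ have variance $\sigma^2\in(0,\infty)$, and suppose that $\|\nabla f\|_4<\infty$ and
$$
K:=\sup_{0\le t\le1}\bigl\|\nabla^2f(Y)\,\nabla f(Y_t)\bigr\|_2<\infty .
$$
We prove that
$$
\Delta(f(Y))\le\pi K/\sigma^2. \tag{1}
$$

By centering and scaling, assume $\mathbb Ef=0$ and $\sigma=1$. By regularity of Borel measures, it suffices to bound $|\mathbb Eh(f)-m|$, where $h:\mathbb R\to[-\frac12,\frac12]$ is smooth and constant outside a compact set, and $m=\mathbb Eh(Z)$.

**Step 1: take $G=h$, in dimension one.** Let $\psi=Rh$. By (c), $\psi$ is $C^1$ with bounded derivative. By (b), $|\psi|\le\pi/4$. For every $F\in C_c^\infty(\mathbb R)$, part (a) and integration by parts give
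$$
\mathbb E\bigl[F(Z)(h(Z)-m)\bigr]=\mathbb E\bigl[F'(Z)\psi(Z)\bigr]=\mathbb E\bigl[F(Z)(Z\psi(Z)-\psi'(Z))\bigr].
$$
Hence
$$
h(x)-m=x\psi(x)-\psi'(x)\qquad(x\in\mathbb R). \tag{2}
$$
In particular, the bounded function $a:=\psi'(f)-m$ equals $f\psi(f)-h(f)$, so
$$
\|a\|_2\le\tfrac\pi4+\tfrac12. \tag{3}
$$

**Step 2: take $G=f$.** Put $\Gamma_t=\langle\nabla f(Y),\nabla f(Y_t)\rangle$. Parts (a) and (c), with $F=\psi(f)$ and with $F=f$, give
$$
\mathbb E[f\psi(f)]=\int_0^1\mathbb E[\psi'(f)\Gamma_t]\,dt,\qquad 1=\int_0^1\mathbb E\Gamma_t\,dt. \tag{4}
$$
Therefore, by (2),
$$
\mathbb Eh(f)-m=\int_0^1\operatorname{Cov}(\psi'(f),\Gamma_t)\,dt=\int_0^1\mathbb E\bigl[(a-\mathbb Ea)\Gamma_t\bigr]\,dt. \tag{5}
$$

**Step 3: take $G=a$.** Fix $t$. With $Y'$ frozen, $\Gamma_t$ is a $C^1$ function of $Y$ with gradient
$$
\nabla^2f(Y)\nabla f(Y_t)+t\,\nabla^2f(Y_t)\nabla f(Y).
$$
This vector has $L^2$ norm at most $(1+t)K$, and $\|\Gamma_t\|_2\le\|\nabla f\|_4^2$. So $\Gamma_t\in\mathcal H$ for almost every value of $Y'$. Apply (a) with $F=\Gamma_t$ and average over $Y'$. Then (5) becomes
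$$
\boxed{\;\mathbb Eh(f)-m=\int_0^1\mathbb E\bigl\langle Ra(Y),\ \nabla^2f(Y)\nabla f(Y_t)+t\,\nabla^2f(Y_t)\nabla f(Y)\bigr\rangle\,dt.\;} \tag{6}
$$
By Cauchy–Schwarz, (b) and (3), the absolute value of the right side is at most
$$
\tfrac\pi2\bigl(\tfrac\pi4+\tfrac12\bigr)\cdot\tfrac32K\le\pi K.
$$
This proves (1).

### The chain rule

In case (i), take $f(y)=g(u_1(y_1),\dots,u_d(y_d))$ and $J=\operatorname{diag}(u_i'(Y_i))$. Then
$$
\nabla f(Y)=J\nabla g(X),\qquad
\nabla^2f(Y)=J\nabla^2g(X)J+\operatorname{diag}\bigl(u_i''(Y_i)\,\partial_ig(X)\bigr). \tag{7}
$$
In particular $\|\nabla f\|_4\le c_1\kappa_1$. Let $\widetilde X$ be obtained from $Y_t$ as $X$ is from $Y$. By (7),
$$
|\nabla^2f(Y)\nabla f(Y_t)|\le c_1^3\,|\nabla^2g(X)|\,|\nabla g(\widetilde X)|+c_1c_2\Bigl(\sum_i\partial_ig(X)^2\,\partial_ig(\widetilde X)^2\Bigr)^{1/2}.
$$
Since $\widetilde X$ has the law of $X$, Cauchy–Schwarz gives $K\le c_1^3\kappa_1\kappa_2+c_1c_2\kappa_0$.

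In case (ii), take $X=\Sigma^{1/2}Y$ and $f(y)=g(\Sigma^{1/2}y)$. Then (7) holds with $J=\Sigma^{1/2}$ and no diagonal term, so $K\le|\Sigma|^{3/2}\kappa_1\kappa_2$.

In both cases (1) gives Theorem 1. ∎

## 3. Complement: the gradient factor can be removed

**Theorem 3.** If $f\in C^2(\mathbb R^d)\cap\mathcal H$ has variance $\sigma^2>0$, then
$$
\Delta(f(Y))\le\frac{4\,\|\nabla^2f\|_2}{\sigma}.
$$

For this refinement we use three classical estimates that Section 2 avoided. We include their proofs.

First, the function $\psi$ of Step 1 satisfies
$$
|\psi'|\le1. \tag{8}
$$
Let $\phi$ be the standard normal density. By (2) and the boundedness of $\psi$, we have $\phi(x)\psi(x)=\int_x^\infty(h-m)\phi$. For $x\ge0$, put $\rho=x\,\mathbb P(Z>x)/\phi(x)$. This lies in $[0,1]$ because $\phi(x)=\int_x^\infty z\phi(z)\,dz$. Then
$$
\psi'(x)=\bigl(\rho\,\mathbb E[h(Z)\mid Z>x]+(1-\rho)m\bigr)-h(x)
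$$
is a difference of two numbers in $[-\frac12,\frac12]$. The case $x<0$ is symmetric.

Second, parts (a) and (c) with $G=F$ give the Poincaré inequality
$$
\operatorname{Var}F=\int_0^1\mathbb E\langle\nabla F(Y),\nabla F(Y_t)\rangle\,dt\le\|\nabla F\|_2^2\qquad(F\in\mathcal H). \tag{9}
$$
In particular $\sigma\le\|\nabla f\|_4$, so Theorem 3 implies Chatterjee's Gaussian inequality.

Third, the proof of (a) also works when $G$ is bounded and $F\in C^1$ satisfies $F,\nabla F\in L^1$. Together with (b), it gives a form of the Maurey–Pisier inequality:
$$
|\operatorname{Cov}(F,G)|\le\tfrac\pi2\,\|G\|_\infty\|\nabla F\|_1. \tag{10}
$$

*Proof of Theorem 3.* Assume $\mathbb Ef=0$, $\sigma=1$ and $\|\nabla^2f\|_2<\infty$. Steps 1 and 2 used only $f\in\mathcal H$, so (4) and (5) hold. Put $b=\psi'(f(Y))$, so that $|b|\le1$.

Fix $t\in(0,1)$. Using independent standard Gaussian vectors $U,V,V'$, realize the pair $(Y,Y_t)$ as
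$$
Y=\sqrt t\,U+\sqrt{1-t}\,V,\qquad Y_t=\sqrt t\,U+\sqrt{1-t}\,V'.
$$
Define $H_t(u)=\mathbb E\,\nabla f(\sqrt t\,u+\sqrt{1-t}\,V)$, the integrand familiar from the Clark–Ocone formula.

The density of $N(\sqrt t\,u,(1-t)I)$ relative to $N(0,I)$ is continuous in $u$ and bounded, locally uniformly in $u$. By dominated convergence and Fubini, $H_t$ is therefore $C^1$, with derivative $\sqrt t\,\mathbb E\,\nabla^2f(\sqrt t\,u+\sqrt{1-t}\,V)$.

Write $H=H_t(U)$. Integrating out $V'$ and then conditioning on $U$, we get
$$
\operatorname{Cov}(b,\Gamma_t)=\mathbb E\operatorname{Cov}\bigl(b,\langle\nabla f(Y),H\rangle\mid U\bigr)+\operatorname{Cov}\bigl(\mathbb E[b\mid U],|H|^2\bigr).
$$
The gradient of $\langle\nabla f(Y),H\rangle$ in $V$ is $\sqrt{1-t}\,\nabla^2f(Y)H$. The gradient of $|H|^2$ in $U$ is $2\sqrt t\,\mathbb E[\nabla^2f(Y)H\mid U]$. Applying (10) to each term gives
$$
|\operatorname{Cov}(b,\Gamma_t)|\le\tfrac\pi2\bigl(\sqrt{1-t}+2\sqrt t\bigr)\,\mathbb E|\nabla^2f(Y)H|\le\tfrac{\pi\sqrt5}2\,\|\nabla^2f\|_2\,\|H_t\|_2 .
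$$
Finally, $\|H_t\|_2^2=\mathbb E\Gamma_t$, so (4) gives $\int_0^1\|H_t\|_2\,dt\le1$. Insert these bounds in (5) and use $\pi\sqrt5/2<4$. ∎

**The exponent 2 cannot be lowered.** Take $d=1$ and $f(y)=(y-s)_+^3$, and let $s\to\infty$. Then $\sigma^2\asymp\phi(s)s^{-7}$ and $\mathbb E|f''|^p\asymp\phi(s)s^{-p-1}$. Hence $\|f''\|_p/\sigma\to0$ for every $p<2$. But $f(Y)$ has an atom whose mass tends to one, so $\Delta(f(Y))\to1$.

**A smaller constant in (1).** Apply Cauchy–Schwarz, (8) and (9) to the covariance in (5), with $Y'$ frozen as in Step 3. This bounds it by $(1+t)K$. So under the hypotheses of (1),
$$
\Delta(f(Y))\le\tfrac32K/\sigma^2. \tag{11}
$$

## 4. Complement: the random matrix theorem

Let $A:\mathbb R^d\to\mathbb C^{n\times n}$ be $C^2$, and let $q(z)=\sum_kb_kz^k$ be entire. Put
$$
q_1(z)=\sum_{k\ge1}k|b_k|z^{k-1},\qquad q_2(z)=\sum_{k\ge2}k(k-1)|b_k|z^{k-2}.
$$
Define the following functions on $\mathbb R^d$: $\lambda=|A|$, $r=\operatorname{rank}A$, and
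$$
\gamma_0=\sup_{i,\ |B|=1}|\operatorname{Tr}(B\,\partial_iA)|,\qquad
\gamma_1=\sup_{|v|=1}|\partial_vA|_{HS},\qquad
\gamma_2=\sup_{|v|=1}|\partial_v^2A|_{HS},
$$
$$
\eta_0=\gamma_0q_1(\lambda),\qquad
\eta_1=\gamma_1q_1(\lambda)\sqrt r,\qquad
\eta_2=\gamma_2q_1(\lambda)\sqrt r+\gamma_1^2q_2(\lambda).
$$
Here $v\in\mathbb R^d$, and $|\cdot|_{HS}$ is the Hilbert–Schmidt norm. The suprema defining $\gamma_1,\gamma_2$ in [3] run over larger sets, so the following statement contains [3, Theorem 3.1].

**Theorem 4.** Let $X$ be as in case (i) or (ii) of Theorem 1. Suppose $W=\operatorname{Re}\operatorname{Tr}q(A(X))$ has variance $\sigma^2\in(0,\infty)$. Then the corresponding bound of Theorem 1 holds with $4$ in place of $\pi$ and with
$$
\kappa_0=\|\eta_0(X)\eta_1(X)\|_2,\qquad \kappa_1=\|\eta_1(X)\|_4,\qquad \kappa_2=\|\eta_2(X)\|_4,
$$
whenever the quantities appearing in that bound are finite.

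*Proof.* Let $g=\operatorname{Re}\operatorname{Tr}q(A)$. For a unit vector $v$, write $\dot A=\partial_vA$ and $\ddot A=\partial_v^2A$. Termwise differentiation gives $\partial_vg=\operatorname{Re}\operatorname{Tr}(q'(A)\dot A)$ and
$$
\partial_v^2g=\operatorname{Re}\operatorname{Tr}(q'(A)\ddot A)+\operatorname{Re}\sum_{k\ge2}kb_k\sum_{j=0}^{k-2}\operatorname{Tr}(A^j\dot AA^{k-2-j}\dot A).
$$
Each trace in the double sum has modulus at most $\lambda^{k-2}\gamma_1^2$. Also $|q'(A)|\le q_1(\lambda)$, and $|\operatorname{Tr}(CB)|\le|C|\,|B|_{HS}\sqrt{\operatorname{rank}B}$ for all square matrices $B,C$. Hence
$$
|\partial_ig|\le\eta_0,\qquad
|\partial_vg|\le\gamma_1q_1(\lambda)\sqrt{\operatorname{rank}\dot A},\qquad
|\partial_v^2g|\le\gamma_2q_1(\lambda)\sqrt{\operatorname{rank}\ddot A}+\gamma_1^2q_2(\lambda). \tag{12}
$$
If $r$ is replaced by $n$, as in all the applications in [3], then (12) gives $|\nabla g|\le\eta_1$, $|\nabla^2g|\le\eta_2$ and $\sum_i(\partial_ig)^4\le\eta_0^2\eta_1^2$. Theorem 1 then finishes the proof.

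For general rank, [3, Lemma 5.4] uses the bound $|q'(A)|_{HS}\le\sqrt r\,q_1(\lambda)$. This fails when $q(z)=z$ and $r<n$. We use instead the following fact: for Lebesgue almost every $x$ and all $v$,
$$
\operatorname{rank}\partial_vA(x)\le2r(x),\qquad \operatorname{rank}\partial_v^2A(x)\le3r(x). \tag{13}
$$

To prove (13), fix $v$. Translation is continuous in $L^1_{\mathrm{loc}}$, and $r$ is bounded, measurable and integer valued. So there is a sequence $s_j\downarrow0$ such that, for almost every $x$, we have $r(x\pm s_jv)=r(x)$ for all large $j$. The first and the symmetric second difference quotients of $A$ then have ranks at most $2r(x)$ and $3r(x)$. Upper bounds on rank pass to limits. This proves (13) simultaneously for all rational $v$, and hence for all $v$.

The law of $X$ may be singular, so we restrict to the directions in which it has a density.

- In case (ii), let $P$ be the orthogonal projection onto the range of $\Sigma$. The vector $X$ has a density on that subspace.
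- In case (i), let $P$ project onto the coordinates in $S=\{i:u_i'(Y_i)\ne0\}$. Given $S$ and $(Y_i)_{i\notin S}$, the vector $(X_i)_{i\in S}$ has a density, because $u_i$ is a local diffeomorphism wherever $u_i'\ne0$.

Apply (13) to the restriction of $A$ to the corresponding affine subspace. With (12), we obtain almost surely at $X$
$$
|P\nabla g|\le\sqrt2\,\eta_1,\qquad |P\,\nabla^2g\,P|\le\sqrt3\,\eta_2,\qquad \sum_i(P\nabla g)_i^4\le2\eta_0^2\eta_1^2 .
$$

Formula (7) is almost surely unchanged when $\nabla g$ and $\nabla^2g$ are replaced by $P\nabla g$ and $P\,\nabla^2g\,P$. Indeed, $JP=PJ=J$. In case (i), the points where $u_i'=0$ and $u_i''\ne0$ are isolated, so they form a null set.

The chain rule estimates of Section 2 now give $\|\nabla f\|_4<\infty$ and the same bounds on $K$, in terms of the new $\kappa_i$, with an extra factor of at most $\sqrt6$. Apply (11) and note that $\frac32\sqrt6<4$. ∎
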